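\documentclass[10pt,leqno]{amsart}
\usepackage{amssymb}
\usepackage{amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand\C{{\mathbb C}}
\newcommand\R{{\mathbb R}}
\newcommand{\w}{\wedge}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Tamed almost complex structures on compact solvmanifolds}
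\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C15; Secondary 53D05, 53C30, 22E25}
\keywords{Taming symplectic forms, almost K\"ahler structures, nilpotent Lie groups}

\begin{document}

\begin{abstract}
We determine all compact quotients of Lie groups on which every invariant almost complex structure tamed by a symplectic form is also compatible with one. We prove that a unimodular symplectic Lie algebra of dimension at least $6$ has this property if and only if it is abelian, or the direct sum of an abelian Lie algebra and one of five explicit nilpotent Lie algebras. This solves a problem of Fino and Vezzoni in every dimension and answers, in the unimodular case, a question of Cubas and Dr\u aghici.
\end{abstract}

\maketitle

\section{Introduction}

A symplectic form $\Omega$ {\em tames} an almost complex structure $J$ when it is positive on the complex lines of $J$, and it is {\em compatible} with $J$ when it is also $J$-invariant. Taming is an open condition, whereas compatibility is overdetermined. Nevertheless, in two important situations the existence of a taming form forces the existence of a compatible one. For closed $4$-manifolds this was asked by Donaldson \cite{Don} and proved in the recent preprint \cite{OAI}. For integrable structures on compact manifolds it was asked by Streets and Tian \cite{ST} and proved by Chen and Zheng \cite{CZ2}. For arbitrary almost complex structures in dimension at least $6$ there are local obstructions to compatibility \cite{MT}.

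The present paper deals with {\em invariant} almost complex structures on a compact quotient $M=\Gamma\backslash G$ of a simply connected Lie group by a lattice, that is, with those induced by left-invariant structures on $G$. The manifold $M$ is a {\em nilmanifold} when $G$ is nilpotent and a {\em solvmanifold} when $G$ is solvable. In \cite{FV} Fino and Vezzoni posed three problems. The first is the question of Streets and Tian. The third, on the coexistence of SKT and balanced metrics, was solved in \cite{CZ1} and in \cite{CM}. The second asks whether taming implies compatibility for invariant almost complex structures on nilmanifolds. In dimension $4$ the answer is affirmative by work of Li and Tomassini \cite{LT}. Cubas and Dr\u aghici \cite{CD} treated all $4$-dimensional Lie algebras. They asked whether the implication holds on any non-abelian Lie algebra of dimension at least $6$, and whether such algebras can be classified.

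We solve the second problem of \cite{FV} and carry out this classification for all compact quotients. In dimension at least $6$ the implication holds for tori and for five families of nilmanifolds, which include the Iwasawa manifold and the products of the Kodaira-Thurston manifold with tori. It fails on every other quotient carrying an invariant symplectic form. In particular, it fails whenever $G$ is not nilpotent, even if $M$ has a flat invariant K\"ahler structure.

The proof rests on a spectral obstruction. A closed $2$-form and a $2$-boundary of the Lie algebra define an endomorphism, and if taming implies compatibility, then its eigenvalues are real whenever the boundary has rank at most $6$. We show that this condition forces the Lie algebra to be nilpotent, with commutator of dimension at most $2$. The methods are algebraic and give no new information on integrable structures. Non-unimodular Lie algebras, which have no compact quotients, are not treated.

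\section{Taming and compatible symplectic forms}

\begin{definition}
A symplectic form $\Omega$ {\em tames} $J$ if $\Omega(x,Jx)>0$ for all $x\neq0$. It is {\em compatible} with $J$ if, moreover, $\Omega(Jx,Jy)=\Omega(x,y)$ for all $x,y$.
\end{definition}

\begin{problem}[Fino-Vezzoni {\cite[Problem 2]{FV}}]\label{prob}
If an invariant almost complex structure on a nilmanifold is tamed by a symplectic form, must it be compatible with an invariant symplectic form?
\end{problem}

For integrable structures the hypothesis holds only on tori \cite{EFV}. In low dimension the following is known.

\begin{theorem}[Li-Tomassini \cite{LT}]
On a $4$-dimensional unimodular Lie algebra, every almost complex structure tamed by a symplectic form is compatible with a symplectic form.
\end{theorem}

Let $\g$ be the Lie algebra of $G$, which is unimodular since $G$ has a lattice. Given a $2$-form $\Omega$ on $M$, set $\widehat\Omega(x,y)=\int_M\Omega(x,y)\,d\mu$ for $x,y\in\g$, where $\mu$ is the Haar measure. This is the symmetrization of \cite{Bel,FG}. It takes closed forms to closed forms, and it preserves both taming and compatibility with an invariant $J$. Hence it makes no difference whether the symplectic forms are required to be invariant, and we may work on $\g$.

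We use the following notation.
\begin{itemize}
\item $Z\subset\Lambda^2\g^*$ is the space of closed $2$-forms. We call $\g$ {\em symplectic} if $Z$ contains a nondegenerate form. Such forms are then dense in $Z$.
\item $B\subset\Lambda^2\g$ is the annihilator of $Z$. It is spanned by the bivectors
$$
\partial(x\w y\w z)=[x,y]\w z+[y,z]\w x+[z,x]\w y\,.
$$
\item $\fc=[\g,\g]$ and $b_1=\dim\g/\fc$. A $1$-form is closed if and only if it vanishes on $\fc$.
\item The {\em support} of a bivector $\pi$ is the smallest subspace $W$ with $\pi\in\Lambda^2W$, and the {\em rank} of $\pi$ is $\dim W$.
\item A symbol such as $(0,0,12,13)$ denotes the Lie algebra with a coframe satisfying $de^1=de^2=0$, $de^3=e^{12}$, $de^4=e^{13}$. The dual frame is $\{e_i\}$.
\end{itemize}
For $\pi=\sum x_i\w y_i$ and $\Omega\in\Lambda^2\g^*$, we define an endomorphism of $\g$ by
\begin{equation}\label{A}
A_{\pi,\Omega}(u)=\sum_i\big(\Omega(u,y_i)\,x_i-\Omega(u,x_i)\,y_i\big)\,.
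\end{equation}

\begin{theorem}\label{main}
Let $\g$ be a unimodular symplectic Lie algebra of dimension at least $6$. The following conditions are equivalent.
\begin{enumerate}
\item[(TC)] Every almost complex structure on $\g$ tamed by a symplectic form is compatible with a symplectic form.
\item[(R)] For every $\Omega\in Z$ and every $\pi\in B$ of rank at most $6$, all eigenvalues of $A_{\pi,\Omega}$ are real.
\item[(L)] $\g$ is abelian, or isomorphic to $\n_j\oplus\R^k$ with $k\geq0$, where
$$
\begin{array}{ll}
\n_1=(0,0,12), & \n_2=(0,0,12,13),\\[3pt]
\n_3=(0,0,0,12,14+23),\qquad & \n_4=(0,0,0,0,12,14+23),\\[3pt]
\n_5=(0,0,0,0,13+42,14+23).
\end{array}
$$
\end{enumerate}
Consequently, if a compact quotient $\Gamma\backslash G$ has Lie algebra $\g$, then it carries an invariant almost complex structure that is tamed by a symplectic form and compatible with none if and only if {\rm (L)} fails.
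\end{theorem}

The algebras $\n_1$, $\n_4$ and $\n_5$ are the Heisenberg algebras over $\R$, $\R[\varepsilon]/(\varepsilon^2)$ and $\C$. The algebras $\n_1\oplus\R$, $\n_2$, $\n_3\oplus\R$, $\n_4$, $\n_5$ carry the symplectic forms
$$
e^{13}+e^{24},\quad e^{14}+e^{23},\quad e^{15}-e^{34}+e^{26},\quad e^{16}-e^{35}+e^{24},\quad e^{16}+e^{25}+e^{34},
$$
so every even-dimensional algebra in (L) is symplectic and occurs in the classification.

\begin{ex}[A negative answer to Problem \ref{prob}]{\em
On $(0,0,0,0,12,13)$ define $J$ by
$$
Je_1=e_4\,,\quad Je_2=e_5+e_6\,,\quad Je_3=e_6-e_5\,.
$$
It is tamed by the closed form $e^{14}+e^{25}+e^{36}$. Every closed form satisfies $\Omega(e_2,e_6)=\Omega(e_3,e_5)$, and therefore
$$
\Omega(e_2,Je_2)+\Omega(e_3,Je_3)=\Omega(e_3,Je_2)-\Omega(e_2,Je_3)\,.
$$
For a compatible form the left-hand side would be positive and the right-hand side zero.}
\end{ex}

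\section{A spectral obstruction}

The endomorphism $A=A_{\pi,\Omega}$ satisfies $\Omega(Au,u')=\Omega(u,Au')$ and $\tr A=2\Omega(\pi)$. If $\Omega$ is nondegenerate, then $A$ determines $\pi$, and its image is the support of $\pi$. A direct computation from \eqref{A} gives
\begin{equation}\label{tr}
\tr A^2=2\sum_i\Omega(x_i,y_i)^2+4\sum_{i<j}\big(\Omega(x_i,x_j)\Omega(y_i,y_j)-\Omega(x_i,y_j)\Omega(y_i,x_j)\big)\,.
\end{equation}
If $\pi\in B$ has rank $4$ and support $W$, and $\Omega\in Z$, then $A|_W$ has eigenvalues $\pm\lambda$, where
\begin{equation}\label{pf}
\lambda^2=-\Pf(\pi)\Pf(\Omega|_W)
\end{equation}
and the Pfaffians are computed in dual bases.

The use of boundaries as obstructions goes back to Sullivan \cite{Sul}, and to \cite{LT,CD} for $4$-dimensional Lie algebras. The almost complex structure built in the next proof is an explicit instance of the cotaming criterion of Massot, Niederkr\"uger and Wendl \cite{MNW}.

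\begin{prop}\label{TCR}
For a symplectic Lie algebra, {\rm (TC)} implies {\rm (R)}.
\end{prop}
\begin{proof}
Suppose that $\pi\in B$ has rank at most $6$ and that $A=A_{\pi,\Omega}$ has a non-real eigenvalue $\lambda$. After a small perturbation we may assume that $\Omega$ is symplectic.

The generalized eigenspaces of $A$ are $\Omega$-orthogonal, hence even-dimensional. By the bound on the rank, that of $\lambda$ has dimension $2$. Since $\Omega(Au,u)=0$ for all $u$, the map $A$ is scalar on it. Choose a basis $a,b$ of this eigenspace with $\Omega(a,b)=1$. Let $\g'$ be the real $4$-dimensional space whose complexification is $\la a,b,\bar a,\bar b\ra$, and let $\g''$ be its $\Omega$-orthogonal complement. Then
$$
\pi=\lambda\,a\w b+\bar\lambda\,\bar a\w\bar b+x\w y\,,\qquad x,y\in\g''\,.
$$

If $x\w y\in B$, we subtract it from $\pi$. Otherwise $\Omega_1(x,y)\neq0$ for some $\Omega_1\in Z$. In that case, if $\Omega(x,y)=0$, the Pfaffian of $\Omega+s\Omega_1$ on the support of $\pi$ equals $s\Pf(\Omega|_{\g'})\,\Omega_1(x,y)+O(s^2)$. We then replace $\Omega$ by $\Omega+s\Omega_1$ for a small $s\ne0$ and take the corresponding decomposition of $\pi$, in which $\Omega(x,y)\neq0$. Changing the sign of $\pi$ if necessary, we may therefore assume that either $x\w y=0$ or $\Omega(x,y)>0$.

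On $\g''$ choose $J$ compatible with $\Omega$, with $Jx=y$ in the second case. Since $\lambda$ is not real, there is a unit complex number $\epsilon$ with $\re\epsilon>0$ and $\re(\lambda\epsilon)>0$. Define a real almost complex structure on $\g'$ by
$$
Ja=\epsilon\,\bar b\,,\qquad Jb=-\epsilon\,\bar a\,.
$$
For $u=pa+qb+\bar p\bar a+\bar q\bar b$ we have $\Omega(u,Ju)=2(|p|^2+|q|^2)\re\epsilon$. Hence $\Omega$ tames $J$.

If $\Omega'\in Z$ were compatible with $J$, then $\Omega'(a,J\bar a)$ would be real and positive. Since $b=\epsilon J\bar a$, we would get
$$
0=\Omega'(\pi)=2\re(\lambda\epsilon)\,\Omega'(a,J\bar a)+\Omega'(x\w y)>0\,.
$$
Thus (TC) fails.
\end{proof}

Condition (R) implies $\tr A_{\pi,\Omega}^2\geq0$ for the pairs $(\pi,\Omega)$ to which it refers. We record some further consequences.

\begin{lemma}\label{cons}
Assume {\rm (R)}.
\begin{enumerate}
\item[(a)] If $x\w y$ and $x'\w y'$ belong to $B$, then $\Omega(x,x')\Omega(y,y')=\Omega(x,y')\Omega(y,x')$ for every $\Omega\in Z$.
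\item[(b)] If some closed form is nondegenerate on a $4$-dimensional subspace $W$, then $\dim Z|_W\geq3$.
\item[(c)] No quotient of $\g$ is isomorphic to one of
$$
\begin{array}{ll}
\mathfrak f_1=(0,0,0,12,13),\qquad&\mathfrak f_2=(0,0,12,13,23),\\[3pt]
\mathfrak f_3=(0,0,12,13,14+23),\qquad&\mathfrak f_4=(0,0,12,13,14).
\end{array}
$$
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), apply \eqref{tr} to $x\w y\pm x'\w y'$.

If (b) fails, then $\dim(B\cap\Lambda^2W)\geq4$. The Pfaffian has signature $(3,3)$ on $\Lambda^2W$, so it takes both signs on this subspace. This contradicts \eqref{pf}.

For (c), closed forms on a quotient pull back to $\g$, and a bivector $\partial(x\w y\w z)$ lifts to one of the same kind. The projection intertwines the corresponding endomorphisms. It is therefore enough to exhibit such a bivector, and a closed form, with a non-real eigenvalue on each $\mathfrak f_i$. The following table gives $\pi$ up to sign.
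$$
\begin{array}{c|l|l}
&\ \pi&\ \Omega\\ \hline
\mathfrak f_1&\ \partial(e_1\w e_2\w e_3)=e_4\w e_3-e_5\w e_2&\ e^{24}+s\,e^{35}\\
\mathfrak f_2&\ \partial(e_1\w e_2\w e_3)=e_5\w e_1-e_4\w e_2&\ e^{25}+s\,e^{14}\\
\mathfrak f_3&\ \partial(e_1\w e_2\w e_3)=e_5\w e_1-e_4\w e_2&\ e^{25}-e^{34}+s\,e^{14}\\
\mathfrak f_4&\ \partial(e_1\w e_3\w(e_4+se_2))=e_5\w e_3-s\,e_4\w e_2\ &\ e^{25}-e^{34}
\end{array}
$$
In each case the right-hand side of \eqref{pf} is a nonzero multiple of $s$, so it is negative for one sign of $s$.
\end{proof}

\section{Problem \ref{prob} for nilmanifolds}

In the first three subsections, $\g$ is a nilpotent symplectic Lie algebra of dimension at least $6$ satisfying (R).

\subsection{The commutator is isotropic}

\begin{lemma}\label{iso}
Every closed $2$-form vanishes on $\fc\times\fc$.
\end{lemma}
\begin{proof}
A non-abelian nilpotent Lie algebra has $b_1\geq2$. If $b_1=2$, then $\g$ has a $5$-dimensional quotient with $b_1=2$. The only such nilpotent algebras are $\mathfrak f_2$, $\mathfrak f_3$ and $\mathfrak f_4$ (see \cite{dG}), so Lemma \ref{cons}(c) gives $b_1\geq3$.

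Let $\Omega\in Z$, and let $x,y,z$ be independent modulo $\fc$. Choose closed $1$-forms $\theta,\theta'$ vanishing on $z$, with $(\theta\w\theta')(x,y)=1$. For $\pi=\partial(x\w y\w z)$, formula \eqref{tr} gives
$$
\tr A^2_{\pi,\Omega+s\theta\w\theta'}=\tr A^2_{\pi,\Omega}+4s\,\Omega([y,z],[z,x])\,.
$$
This is non-negative for all $s$, so $\Omega([x,z],[y,z])=0$. By density this holds for all $x,y,z$.

Polarizing in $z$, we find that $T(x,z,y,w)=\Omega([x,z],[y,w])$ is skew in $(z,w)$. It is also skew in $(x,z)$ and in $(y,w)$, hence totally skew. In particular $T(x,z,y,w)=T(y,w,x,z)$. The skew-symmetry of $\Omega$ gives the same identity with the opposite sign, so $T=0$.
\end{proof}

For $c\in\fc$ set
$$
c^\circ=\{x\in\g\,:\,\Omega(c,x)=0\ \mbox{ for all }\Omega\in Z\}\,.
$$
This subspace contains $\fc$, and it is proper if $c\neq0$.

\begin{lemma}\label{chain}
The subspaces $c^\circ$ are totally ordered by inclusion. In particular there are finitely many of them.
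\end{lemma}
\begin{proof}
Let $x\in c_1^\circ$ and $y\in c_2^\circ$, so that $c_1\w x$ and $c_2\w y$ belong to $B$. By Lemmas \ref{cons}(a) and \ref{iso}, $\Omega(c_1,y)\,\Omega(c_2,x)=0$ for all $\Omega\in Z$. Both factors are linear in $\Omega$, so one of them vanishes identically. Hence $y\in c_1^\circ$ or $x\in c_2^\circ$.
\end{proof}

\subsection{The dimension of the commutator}

We need a lemma on spaces of matrices. A space of traceless real matrices with real eigenvalues contains no nonzero skew-symmetric matrix. Its dimension is therefore at most $2$ for $2\times2$ matrices, and at most $5$ for $3\times3$ matrices. Moreover, a space of $2\times2$ matrices with real eigenvalues has dimension at most $3$, and in case of equality it contains the identity $I$, since otherwise adding the scalars would give all matrices.

\begin{lemma}\label{mat}
Let $\cS$ be a space of real $3\times3$ matrices containing an invertible one, and let $\cN=\{N:\tr(MN)=0\mbox{ for all }M\in\cS\}$. Assume that $I\in\cN$ and that $MN$ has real eigenvalues for all $M\in\cS$ and $N\in\cN$. Then the elements of $\cS$ have a common invariant plane in $\R^3$.
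\end{lemma}
\begin{proof}
For $M\in\cS$ invertible, the space $M\cN$ has dimension at most $5$. Hence $\dim\cS\geq4$. Likewise $\dim\cS\leq5$, so $\dim\cN\geq4$.

\smallskip
{\em Step 1: $\cN$ contains a matrix of rank one.} Suppose it does not. If $M_0\in\cS$ had rank one, then $M_0^2=0$, and the inequality $\tr\big((M+sM_0)^2\big)\geq0$ for $M\in\cS$ and $s\in\R$ would give $M_0\in\cN$. So $\cS$ contains no matrix of rank one either.

The determinant has odd degree, so some nonzero $N_0\in\cN$ is singular. It has rank $2$; let $K$ be its kernel and $L$ its image. Each $M\in\cS$ induces a map $\bar M\colon L\to\R^3/K$. Composing with the isomorphism $\R^3/K\to L$ induced by $N_0$ gives a traceless endomorphism with real eigenvalues. Thus the maps $\bar M$ form a space of dimension at most $2$. It follows that
\begin{itemize}
\item there is a nonzero $M_0\in\cS$ with $M_0(L)\subset K$;
\item the space $\cN_0=\{N\in\cN:N(K)=0,\ N(\R^3)\subset L\}$, which is the annihilator of the maps $\bar M$, has dimension at least $2$.
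\end{itemize}
The quadratic form $N\mapsto\tr\big((M_0N)^2\big)$ is non-negative on $\cN$ and vanishes on $\cN_0$. Hence $\tr(M_0NM_0N')=0$ for $N\in\cN_0$ and $N'\in\cN$, that is, $M_0NM_0\in\cS$. This matrix has image in $K$, so it is zero.

On the other hand, $M_0$ has rank at least $2$, so $M_0(L)\neq0$ and $M_0u\notin K$ for some $u$. Every nonzero $N\in\cN_0$ has kernel exactly $K$. Therefore $N\mapsto NM_0u$ is injective on $\cN_0$, and maps it onto $L$. So $M_0NM_0u\neq0$ for some $N\in\cN_0$, a contradiction.

\smallskip
{\em Step 2: if $uf\in\cN$, where $u$ is a nonzero column and $f$ a nonzero row, then $fu=0$, and either $\ker f$ or $\R u$ is $\cS$-invariant.} We have $fMu=0$ for all $M\in\cS$. For $N_s=I+s\,uf$ we obtain
$$
0\leq\tr\big((MN_s)^2\big)=\tr M^2+2s\,fM^2u\,,
$$
so $fM^2u=0$. The eigenvalues of $MN_s$ are real and the sum of their squares is constant. Hence $\det(MN_s)=(1+s\,fu)\det M$ is bounded in $s$, which gives $fu=0$. Thus $u$, $Mu$ and $M^2u$ lie in $\ker f$. If $\R u$ is not $\cS$-invariant, then for $M$ in a dense subset of $\cS$ the plane $\ker f=\la u,Mu\ra$ is $M$-invariant. It is then $\cS$-invariant.

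\smallskip
{\em Step 3.} It remains to treat the case of an invariant line $\R u$. Let $\bar\cS$ be the induced space of endomorphisms of $\R^3/\R u$, and $\bar\cN$ its annihilator under the trace pairing. Any lift of an element of $\bar\cN$ that vanishes on $u$ belongs to $\cN$.

Suppose that $\bar\cN$ contains an element of rank one. It lifts to $u'f\in\cN$ with $fu=0$ and $u'\notin\R u$. By Step 2, $\ker f=\la u,u'\ra$, and this plane is invariant in both alternatives.

Suppose instead that all nonzero elements of $\bar\cN$ are invertible. Since $\dim\bar\cS\leq3$, there is such an element $\bar N$. The space $\bar\cS\bar N$ consists of traceless matrices with real eigenvalues, so $\dim\bar\cS\leq2$. The determinant has signature $(2,2)$ on $2\times2$ matrices. It follows that $\dim\bar\cN=2$ and that the determinant is definite on $\bar\cN$. Its polar form is $\frac12\tr(\adj(X)Y)$, where $\adj$ denotes the adjugate. Hence $\adj\bar\cS$ is the orthogonal complement of $\bar\cN$. It is complementary to $\bar\cN$, and all nonzero elements of $\bar\cS$ are invertible.

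An invertible $M\in\cS$ is traceless and has a nonzero eigenvalue on $u$. So $\tr\bar M\neq0$, and $I\notin\bar\cN$. Let $\mathcal L=\R I\oplus\bar\cN$. For every nonzero $\bar M\in\bar\cS$, the $3$-dimensional space $\bar M\mathcal L$ consists of matrices with real eigenvalues, so it contains $I$. Thus $\adj\bar\cS\subset\mathcal L$, which is impossible because $\dim\mathcal L=3$.
\end{proof}

\begin{prop}\label{hyp}
If $\dim\fc\geq3$, then $\g$ has an ideal $\fk$ of codimension one such that $\dim[\fk,\fk]\leq1$ and $\Omega([\fk,\fk],\fk)=0$ for every $\Omega\in Z$.
\end{prop}
\begin{proof}
{\em First case: $\dim[E,E]=3$ for some $3$-dimensional subspace $E\subset\g$.} By Lemma \ref{chain}, a dense open set of such subspaces is in general position with respect to all the $c^\circ$. Fix $E$ in this set, with basis $x_1,x_2,x_3$, and put
$$
c_1=[x_2,x_3]\,,\quad c_2=[x_3,x_1]\,,\quad c_3=[x_1,x_2]\,.
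$$
Let $\cS$ be the space of the matrices $M_\Omega=(\Omega(c_i,x_j))$, with $\Omega\in Z$, and define $\cN$ as in Lemma \ref{mat}. The bivector $\pi_N=\sum N_{ji}\,c_i\w x_j$ belongs to $B$ if and only if $N\in\cN$. In particular $I\in\cN$. By Lemma \ref{iso},
$$
A_{\pi_N,\Omega}(c_k)=\sum_i(M_\Omega N)_{ki}\,c_i\,.
$$
So (R) shows that all the products $M_\Omega N$, with $N\in\cN$, have real eigenvalues.

We claim that $\cS$ contains an invertible matrix. Choose $\Omega$ symplectic and such that $M_\Omega$ has maximal rank in $\cS$. If $M_\Omega$ is singular, there are nonzero vectors $c\in[E,E]$ and $x\in E$ with $\Omega(c,E)=0$ and $\Omega([E,E],x)=0$. As in Flanders \cite{Fl}, maximality gives $x\in c^\circ$: if $\Omega'(c,x)\neq0$ for some $\Omega'\in Z$, then $M_{\Omega+s\Omega'}$ has larger rank for small $s\neq0$. General position now gives $E+c^\circ=\g$. Hence $\Omega(c,\g)=0$, a contradiction.

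By Lemma \ref{mat} there is a nonzero row $f$ whose kernel is $\cS$-invariant. Regard $\ker f$ as a plane $P\subset E$. Then $[P,P]$ is spanned by $c=\sum f_ic_i\neq0$, and invariance means that $P\subset c^\circ$. By general position, $c^\circ$ is a hyperplane and $P=E\cap c^\circ$.

By Lemma \ref{chain} this hyperplane does not depend on $E$; we call it $\fk$. It contains $\fc$, so it is an ideal. As $E$ varies, $P$ runs through a dense set of planes in $\fk$. Hence $\Omega([\fk,\fk],\fk)=0$ for all $\Omega\in Z$. Taking $\Omega$ symplectic gives $\dim[\fk,\fk]\leq1$.

\smallskip
{\em Second case: $\dim[E,E]\leq2$ for every $3$-dimensional subspace $E$.} If every $\ad_x$ had rank at most one, then $[x,y]$, $[x,y']$ and $[x',y']$ would be proportional for generic $x,y,x',y'$, and $\dim\fc\leq1$. So some $D=\ad_x$ has rank at least $2$. Whenever $Dy\w Dz\neq0$, we have $[y,z]\in\la Dy,Dz\ra$. By density $\fc=D\g$, so $D$ has rank at least $3$.

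Fix $y$ with $Dy\neq0$. The maps $z\mapsto[y,z]$ and $z\mapsto Dz$ into $\fc/\R Dy$ are linearly dependent at every point, and the second has rank at least $2$. Thus the first is a scalar multiple $\theta(y)$ of the second. Skew-symmetry gives
$$
[y,z]=\theta(y)\,Dz-\theta(z)\,Dy
$$
whenever $Dy\w Dz\neq0$. Fixing $z$, we see that $\theta$ agrees with a linear form on a dense open set. With this linear form the formula holds for all $y,z$. Its kernel $\fk$ is an abelian subalgebra of codimension one, and it is an ideal because $\g$ is nilpotent.
\end{proof}

\begin{prop}\label{two}
We have $\dim\fc\leq2$.
\end{prop}
\begin{proof}
Suppose that $\dim\fc\geq3$. Take $\f{k}$ as in Proposition \ref{hyp} and $e\notin\fk$. The nilpotent map induced by $\ad_e$ on $\fk/[\fk,\fk]$ has rank $\dim\fc-\dim[\fk,\fk]\geq2$. Two Jordan blocks of size at least $2$ would give a quotient $\mathfrak f_1$, and a block of size at least $4$ a quotient $\mathfrak f_4$. By Lemma \ref{cons}(c) there is a single non-trivial block, of size $3$, and $\dim[\fk,\fk]=1$.

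Thus $\fk$ has a basis $y,x_1,x_2,x_3,t_1,\dots,t_m$, where $x_3$ is central in $\g$ and spans $[\fk,\fk]$, and
$$
[e,y]=x_1\,,\quad[e,x_1]=x_2\,,\quad[e,x_2]\in\R x_3\,,\quad[e,t_j]\in\R x_3\,.
$$
Write $[u,u']=\sigma(u,u')\,x_3$ for $u,u'\in\fk$. Let $\Omega$ be symplectic. Since $\Omega(x_3,\fk)=0$, we can normalize $\Omega(x_3,e)=1$, and closedness gives
$$
\sigma(u,u')=\Omega([e,u'],u)-\Omega([e,u],u')\,.
$$
Hence $\sigma$ vanishes on $\la x_2,x_3,t_1,\dots,t_m\ra$ and, by Lemma \ref{iso}, $\sigma(x_1,u')=-\Omega(x_2,u')$. The Jacobi identity for $e,y,t_j$ gives $\sigma(x_1,t_j)=0$. So $\sigma$ vanishes on $\la x_1,x_2,x_3,t_1,\dots,t_m\ra$. Moreover $\sigma(x_1,y)\neq0$, since otherwise both $x_2$ and $x_3$ would be $\Omega$-orthogonal to the hyperplane $\fk$.

Let $\theta,\eta,\xi^1,\xi^2,\xi^3,\tau^j$ be the coframe dual to $e,y,x_1,x_2,x_3,t_j$. The forms $\theta,\eta,\tau^j$ are closed, and
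$$
d\xi^1=-\theta\w\eta\,,\quad d\xi^2=-\theta\w\xi^1\,,\quad d\xi^3=-\sigma-\theta\w\zeta\,,
$$
where $\sigma\w\eta=0$ and $\zeta\in\la\xi^2,\tau^1,\dots,\tau^m\ra$. It follows that
$$
\Omega_s=\xi^3\w\eta+\xi^1\w\zeta+s\,\xi^2\w\theta
$$
is closed for every $s$. The bivector
$$
\partial(e\w y\w x_1)=\sigma(y,x_1)\,x_3\w e-x_2\w y
$$
has rank $4$, and the Pfaffian of $\Omega_s$ on its support is $\pm s$. By \eqref{pf} this contradicts (R).
\end{proof}

\subsection{The classification}

\begin{prop}\label{RL}
The Lie algebra $\g$ satisfies {\rm (L)}.
\end{prop}
\begin{proof}
Choose $1$-forms $\xi^i$ restricting to a basis of $\fc^*$, with dual basis $\{c_i\}$. By Lemma \ref{iso} a symplectic form can be written as
\begin{equation}\label{form}
\Omega=\sum_i\xi^i\w\varphi_i+\kappa\,,\qquad\kappa\in\Lambda^2(\g/\fc)^*\,,
\end{equation}
where the $\varphi_i=\Omega(c_i,\cdot)$ are independent closed $1$-forms. The equation $d\Omega=0$ reads
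\begin{equation}\label{closed}
\sum_id\xi^i\w\varphi_i=0\,.
\end{equation}
If $\fc=0$, then $\g$ is abelian. If $\dim\fc=1$, then $d\xi^1$ is decomposable by \eqref{closed}, and $\g\cong\n_1\oplus\R^k$.

By Proposition \ref{two} it remains to consider $\dim\fc=2$. Choose $u_1,u_2$ with $\varphi_i(u_j)=\delta_{ij}$. From \eqref{closed} we get
$$
d\xi^i=\sum_j\varphi_j\w\alpha_{ij}+t_i\,\varphi_1\w\varphi_2\,,\qquad\alpha_{12}=\alpha_{21}\,,
$$
with $t_i\in\R$ and $1$-forms $\alpha_{ij}$ vanishing on $u_1,u_2$. Let $a\in\ker\varphi_1\cap\ker\varphi_2$ and $\pi=\partial(a\w u_1\w u_2)$. Then $A_{\pi,\Omega}$ maps $c_1$ to $[u_2,a]$ and $c_2$ to $[a,u_1]$. On $\fc$ it has trace zero and determinant $\det(\alpha_{ij}(a))$, which must be non-positive by (R).

Thus the space of the symmetric matrices $(\alpha_{ij}(a))$ contains no definite matrix. By convex separation it is annihilated by a nonzero positive semidefinite matrix. A change of the basis $\{c_i\}$ acts by congruence, so we may assume that $\alpha_{22}=0$ or that $\alpha_{11}+\alpha_{22}=0$.

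In both cases we use the following remark. If $d\xi^1$ and $d\xi^2$ lie in $\Lambda^2U$ for a $3$-dimensional space $U$ of closed $1$-forms, then $\g\cong\mathfrak f_1\oplus\R^k$, which is excluded by Lemma \ref{cons}(c).

\smallskip
{\em The case $\alpha_{22}=0$.} Absorbing the terms in $\varphi_1\w\varphi_2$, we can write
$$
d\xi^1=\varphi_1\w\alpha+\varphi_2\w\beta\,,\qquad d\xi^2=\varphi_1\w\beta\,.
$$
The nilpotency of $\ad_{u_2}$ on $\fc$ gives $\beta(c_1)=0$. That of $\ad_{u_1}$ then gives $\alpha(c_1)=\beta(c_2)=0$. So $\beta$ is closed, and $\alpha=p\,\xi^2+\alpha_0$ with $p\in\R$ and $\alpha_0$ closed.

If $p=0$, the remark shows that $\varphi_1,\varphi_2,\alpha,\beta$ are independent, and $\g\cong\n_4\oplus\R^k$. If $p\neq0$, put $e^1=\varphi_1$, $e^2=\beta$, $e^3=-\varphi_2/p$, $e^4=\alpha/p$ and $e^5=\xi^1/p$. Then $de^4=e^{12}\neq0$ and $de^5=e^{14}+e^{23}$. If $e^3\notin\la e^1,e^2\ra$, we obtain $\n_3\oplus\R^k$. Otherwise $e^{23}$ is a multiple of $de^4$, and we obtain $\n_2\oplus\R^k$.

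\smallskip
{\em The case $\alpha_{11}+\alpha_{22}=0$.} With $\xi=\xi^1+i\xi^2$ and $\varphi=\varphi_1-i\varphi_2$, the structure equations become $d\xi=\varphi\w\gamma$ for a complex $1$-form $\gamma$. Identify $\fc$ with $\C$ through $\xi$. For every $z\in\C$, the real-linear map $c\mapsto z\gamma(c)$ is the restriction to $\fc$ of some $\ad_u$, hence nilpotent. The vanishing of the traces shows that $\gamma|_\fc$ is antilinear, and that of the determinants shows that it is zero. So $\gamma$ is closed. By the remark, $\varphi,\bar\varphi,\gamma,\bar\gamma$ are independent, and $\g\cong\n_5\oplus\R^k$.
\end{proof}

\subsection{Existence of compatible forms}

\begin{lemma}\label{ext}
Let $J$ be an almost complex structure on a Lie algebra $\g$. Suppose that $\Omega\in Z$ vanishes on $\fc\times\fc$ and that $(c,c')\mapsto\Omega(c,Jc')$ is symmetric and positive definite on $\fc$. Then $J$ is compatible with a symplectic form.
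\end{lemma}
\begin{proof}
The hypotheses give $\fc\cap J\fc=0$. They also show that the $J$-invariant subspace
$$
W=\{x\in\g:\Omega(\fc,x)=\Omega(\fc,Jx)=0\}\,,
$$
which has codimension at most $2\dim\fc$, meets $\fc\oplus J\fc$ trivially. Hence $\g=\fc\oplus J\fc\oplus W$. Define $\Omega'$ on $\fc\oplus J\fc$ by
$$
\Omega'(c,c')=\Omega'(Jc,Jc')=0\,,\qquad\Omega'(c,Jc')=\Omega(c,Jc')\,,
$$
and take the orthogonal sum with any positive $J$-invariant form on $W$. Then $\Omega'$ is positive and $J$-invariant. Moreover $\Omega'-\Omega\in\Lambda^2(\g/\fc)^*$, so $\Omega'$ is closed.
\end{proof}

\begin{prop}\label{LTC}
Condition {\rm (L)} implies {\rm (TC)}.
\end{prop}
\begin{proof}
Let $\Omega\in Z$ tame $J$. If $\dim\fc\leq1$, Lemma \ref{ext} applies directly.

Let $\dim\fc=2$. By closedness, central vectors are $\Omega$-orthogonal to $\fc$. Since $\fc$ contains a nonzero central vector, it is isotropic, and \eqref{form} and \eqref{closed} hold. The matrix
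$$
Q_{ij}=\Omega(c_i,Jc_j)=\varphi_i(Jc_j)
$$
has positive definite symmetric part, so $Q_{11}>0$ and $\det Q>0$. By Lemma \ref{ext} it suffices to modify $\Omega$ within $Z$ so that $Q$ becomes symmetric and positive definite.

For $\n_2$, $\n_3$ and $\n_4$, let $\xi^1$ be the last element of the defining coframe and $\xi^2$ the preceding one, so that $d\xi^2=e^{12}$. Wedging \eqref{closed} with $e^1$ and with $e^2$ gives, in all three cases, $\varphi_1\in\la e^1,e^2\ra$. Hence $\Omega+s\,\xi^2\w\varphi_1$ is closed. This modification adds $s$ times the first row of $Q$ to the second, and preserves $Q_{11}$ and $\det Q$. For $s=(Q_{12}-Q_{21})/Q_{11}$ the new matrix is symmetric, and therefore positive definite.

For $\n_5$, take $\xi=\xi^1+i\xi^2=e^5+ie^6$, so that $d\xi=(e^1+ie^2)\w(e^3+ie^4)$, and put $\varphi=\varphi_1-i\varphi_2$. Equation \eqref{closed} becomes $d\xi\w\varphi+d\bar\xi\w\bar\varphi=0$. No nonzero $3$-form is divisible by four independent $1$-forms, so $d\xi\w\varphi=0$. Hence $\re(e^{is}\xi\w\varphi)$ is closed for every real $s$. Passing to this form multiplies $Q$ on the left by an arbitrary rotation. Since $\det Q>0$, the polar decomposition of $Q$ provides the required value of $s$.
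\end{proof}

\section{Problem \ref{prob} for solvmanifolds}

We now remove the assumption of nilpotency. We use the following classical result.

\begin{theorem}[Chu \cite{Chu}, Lichnerowicz-Medina \cite{LM}]\label{solv}
Every unimodular symplectic Lie algebra is solvable.
\end{theorem}

\begin{prop}\label{nil}
A unimodular symplectic Lie algebra of dimension at least $6$ satisfying {\rm (R)} is nilpotent.
\end{prop}
\begin{proof}
Fix $x\in\g$, and let $\g_\alpha\subset\g_\C$ be the generalized eigenspaces of $\ad_x$. Let $Z_0$ be the generalized kernel of the Lie derivative $L_x$ on $Z$. Its elements vanish on $\g_\alpha\times\g_\beta$ unless $\alpha+\beta=0$. Since $L_x=d\,\iota_x$ on $Z$, every closed form is the sum of an element of $Z_0$ and an exact form. This has two consequences.
\begin{enumerate}
\item[(i)] $Z_0$ contains a symplectic form $\Omega_0$, because exact forms of top degree vanish on a unimodular Lie algebra.
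\item[(ii)] If $[u,u']=0$ and all elements of $Z_0$ vanish on $u\w u'$, then $u\w u'\in B_\C$.
\end{enumerate}

\smallskip
{\em Step 1: the eigenvalues of $\ad_x$ are purely imaginary.} Let $\g^r\subset\g$ be the real subspace corresponding to the eigenvalues with real part $r$. The form $\Omega_0$ pairs $\g^r$ nondegenerately with $\g^{-r}$. Suppose that the largest $r$ with $\g^r\neq0$ is positive.

If $\sum_{s>0}\dim\g^s\geq2$, choose independent vectors $v\in\g^r$ and $w\in\g^s$, with $s>0$. Choose $v'\in\g^{-r}$ and $w'\in\g^{-s}$ such that $\Omega_0$ pairs $\la v,w\ra$ nondegenerately with $\la v',w'\ra$. By maximality of $r$ we have $[v,w]=[v',w']=0$. So $v\w w$ and $v'\w w'$ lie in $B$ by (ii), contrary to Lemma \ref{cons}(a).

Otherwise $\g=\g^0\oplus\R v\oplus\R v'$, with $v\in\g^r$, $v'\in\g^{-r}$ and $\dim\g^0\geq4$. The centralizers of $v$ and $v'$ in $\g^0$ have codimension at most one, so they are not $\Omega_0$-orthogonal. Hence there are $t,t'\in\g^0$ with $[t,v]=[t',v']=0$ and $\Omega_0(t,t')\neq0$. The bivectors $t\w v$ and $t'\w v'$ lie in $B$ and again contradict Lemma \ref{cons}(a).

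\smallskip
Step 1 applies to every element of $\g$. Assume from now on that $\g$ is not nilpotent. By Engel's theorem we can choose $x$ with $\ad_x$ not nilpotent. Write
$$
\g_\C=\h_\C\oplus P\oplus\bar P\,,\qquad\h_\C=\g_0\,,\qquad P=\bigoplus_{\mu>0}\g_{i\mu}\subset\fc_\C\,,
$$
and let $P_+$ be the nonzero summand of $P$ with the largest $\mu$. Each $\Omega\in Z_0$ defines a Hermitian form $h_\Omega(u,u')=i\,\Omega(u,\bar u')$ on $P$, for which the summands are orthogonal. The form $h_{\Omega_0}$ is nondegenerate on each summand.

\smallskip
{\em Step 2: no $h_\Omega$ is definite on a complex plane $\la v,w\ra\subset P$ with $v\in P_+$.} Indeed $[v,w]=0$, so $\pi=v\w w+\bar v\w\bar w$ lies in $B$ by (ii). Formula \eqref{tr} gives
$$
0\leq\tr A_{\pi,\Omega}^2=-4\big(h_\Omega(v,v)\,h_\Omega(w,w)-|h_\Omega(v,w)|^2\big)\,.
$$

\smallskip
{\em Step 3: $P=P_+$ and $\dim_\C P\leq2$.} By Theorem \ref{solv} the ideal $\fc$ is nilpotent. Hence $\ad_x$ is not nilpotent on $\fc/[\fc,\fc]$, since otherwise it would be nilpotent on $\fc$ and on $\g$. The algebra $\g$ acts on $\fc/[\fc,\fc]$ by commuting operators. So there is a nonzero $\xi\in\fc_\C^*$, vanishing on $[\fc,\fc]$, such that
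$$
\xi([y,c])=\chi(y)\,\xi(c)\qquad(y\in\g,\ c\in\fc)\,,
$$
where $\chi$ is a character with $\chi(x)\neq0$. By Step 1, $\chi$ is purely imaginary. After conjugating if necessary, $\chi(x)=i\mu$ with $\mu>0$.

Extend $\xi$ by zero on $\h_\C$. It then vanishes on every $\g_\alpha$ with $\alpha\neq i\mu$, and $d\xi=-\chi\w\xi$. Therefore $i\,\xi\w\bar\xi\in Z_0$, and we may add any real multiple of $|\xi|^2$ to $h_\Omega$.

Let $K=P\cap\ker\xi$. Suppose that $u\in K$ has $h_\Omega(u,u)\neq0$, and let $u'\in P\setminus K$. Then $h_\Omega+s|\xi|^2$ is definite on $\la u,u'\ra$ for a suitable $s$. By Step 2, neither $u$ nor $u'$ lies in $P_+$. Since $h_{\Omega_0}$ is nondegenerate on $P_+$, this excludes $P_+\subset K$. We can therefore take $u'\in P_+\setminus K$, and we conclude that
\begin{equation}\label{K}
h_\Omega|_K=0\quad\mbox{for every }\Omega\in Z_0\,.
\end{equation}
The other summands of $P$ lie in $K$, so they are zero. Finally, $K$ is an isotropic hyperplane for the nondegenerate form $h_{\Omega_0}$, so $\dim_\C P\leq2$.

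\smallskip
{\em Step 4: the case $\dim_\C P=1$.} Let $P=\C v$. The centralizer of $v$ in $\h$ is the hyperplane $\h\cap\ker\chi$. Since $\Omega_0$ is nondegenerate on $\h$ and $\dim\h\geq4$, this hyperplane contains $t,t'$ with $\Omega_0(t,t')\neq0$. By (ii) the bivectors $t\w\re v$ and $t'\w\im v$ lie in $B$, contrary to Lemma \ref{cons}(a).

\smallskip
{\em Step 5: the case $\dim_\C P=2$.} Let $K=\C v$, choose $w\in P$ with $\xi(w)=1$, and let $W$ be the real $4$-dimensional space with $W_\C=P\oplus\bar P$. By (ii) every closed form vanishes on $P\times P$. Its restriction to $W$ therefore equals that of its component in $Z_0$. By \eqref{K}, the space $Z|_W$ is identified with a space of Hermitian forms satisfying $h(v,v)=0$. Such forms make up a real vector space of dimension $3$, and by Lemma \ref{cons}(b) they all occur.

For $y\in\h$ we have
$$
[y,w]=\chi(y)\,w+\nu(y)\,v\,,\qquad[y,v]=\chi'(y)\,v\,,
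$$
with $\chi'$ purely imaginary. Suppose that $\nu=0$. Let $v^*$ be the $1$-form equal to $1$ on $v$ and vanishing on $\h_\C\oplus\C w\oplus\bar P$. Since $[W,W]\subset\h$, we have $dv^*=-\chi'\w v^*$, where $\chi'$ is extended by zero on $W$. Then $i\,v^*\w\bar v^*\in Z_0$, contrary to \eqref{K}.

So, after rescaling $v$, there is $y\in\h$ with $\nu(y)=1$. The real bivector
$$
\pi=i\,\partial(y\w w\w\bar w)=i\,(v\w\bar w+w\w\bar v)+i\,[w,\bar w]\w y
$$
belongs to $B$ and has rank at most $6$. For $\Omega\in Z_0$, formulas \eqref{A} and \eqref{K} give
$$
A_{\pi,\Omega}(v)=h_\Omega(v,w)\,v\,.
$$
We have seen that $h_\Omega(v,w)$ takes every complex value. This contradicts (R).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{TCR} shows that (TC) implies (R). Propositions \ref{nil} and \ref{RL} show that (R) implies (L), and Proposition \ref{LTC} shows that (L) implies (TC). The statement on $\Gamma\backslash G$ follows by symmetrization.
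\end{proof}

\end{document}
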